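\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}

\title{Operator mixing at the unitarity threshold of $\mathcal N=4$ SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resolve the mixing between operators of different length for the superconformal primaries of all unprotected multiplets of $\mathcal N=4$ SYM that meet the $psu(1,1|2)$ sector. The number of impurities, the twist, the spin and the rank of the gauge group are arbitrary. To all orders in the coupling, such a primary contains at most three lengths, $L$, $L-1$ and $L-2$, which start at orders $g^0$, $g$ and $g^2$. We show that the three leading terms are scheme independent and are produced by one explicit differential operator acting on a one-loop eigenvector. We work this out for every unprotected multiplet of the $su(2)$ sector and give the shortest component for the $sl(2)$ sector. For two impurities the formula yields the multi-trace completion of the known highest weight state, to which it reduces in the planar limit.
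\end{abstract}

\section{Introduction}

A computation of correlators in a conformal gauge theory needs the eigenvectors of the dilatation operator as well as its eigenvalues. In $\mathcal N=4$ SYM the one-loop eigenvectors have a definite length, that is, a definite number of fields. The true eigenoperators generally do not, and the admixtures of other lengths already contribute to one-loop structure constants~\cite{GGR2,GGGP}. They are hard to obtain by diagonalization, because an admixture of order $g^k$ is governed by the dilatation operator at order $g^{k+2}$.

Georgiou, Gili and Russo~\cite{GGR1} avoided this difficulty by requiring that the superconformal charges annihilate the operator. In the planar limit they found the order $g$ fermionic correction to the two-impurity scalar primaries of~\cite{BeisertBMN}. They later added the order $g^2$ term with derivatives~\cite{GGR2}. Xiao~\cite{Xiao} confirmed the order $g$ result from the order $g^3$ dilatation operator. The planar mixing of a set of scalar operators of length up to five was resolved in~\cite{GGP,GGGP}, and the planar vertices that take any number of fields to two were derived in~\cite{Zwiebel11}. At finite $N$, Eden~\cite{Eden} treated the lowest two-impurity multiplets by supersymmetry and orthogonality; see also~\cite{BRS}. To our knowledge no general formula has been given for more impurities, for higher twist with spin, or for finite $N$ at arbitrary charge.

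In this paper we give one formula, eq.~\eqref{main}, that covers all three cases. It applies to every primary whose classical dimension saturates both unitarity bounds. This class contains the multiplets of all unprotected states in the $su(2)$, $sl(2)$ and $su(1|1)$ sectors. The primaries of~\cite{GGR1,GGR2} are its members with zero spin and labels $[0,J,0]$. The gauge group is $U(N)$ or any compact simple group.

Each of these multiplets has a descendant in which no change of length can occur. We recover the primary from it with two superconformal charges, and show that the part of these charges that we need is the adjoint of a classical variation. Several ingredients are known. The relation between length-lowering and length-raising supercharges is used in~\cite{Beisert23,Zwiebel05,BZ}, and the link to the classical transformations also in~\cite{BBGLM}. Differential operators of the kind we find describe the generalized Konishi anomaly~\cite{Eden,BRS}. Lorentz generators were used to reach non-collinear operators from collinear ones in QCD~\cite{BMR}. What is new is the solution of the mixing problem that follows from them.

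Section~\ref{sec:alg} contains the statements that follow from the superalgebra alone. In Section~\ref{sec:ft} we derive the mixing formula, and in Section~\ref{sec:ex} we specialize it to the $su(2)$ and $sl(2)$ multiplets. Section~\ref{sec:comp} compares it with the known planar operators and with the PP-wave string. Two appendices fix the classical variations and list those needed in Section~\ref{sec:ex}.

\section{Highest weight states from the superalgebra}\label{sec:alg}

Local operators are gauge invariant polynomials in letters, the symmetrized traceless covariant derivatives of the fields. We use the oscillator description of the letters~\cite{thesis}, with bosonic $a_\alpha,b_\da$ (indices $\pm$) and fermionic $c,d,e_1,e_2$. A letter is a Fock state with
\begin{equation}
n_a-n_b+n_c-n_d+n_e=1 ,
\end{equation}
together with an adjoint colour index. Its dimension is $\Delta_0=1+\frac12(n_a+n_b)$. In the free theory a multiplet is built on its highest weight state by
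\begin{itemize}
\item the supercharges $a^\dagger_\alpha\{c,e_i,d^\dagger\}$ and $b^\dagger_\da\{d,e_i^\dagger,c^\dagger\}$, and the momenta $a^\dagger_\alpha b^\dagger_\da$;
\item the $su(4)$ lowering operators $c^\dagger e_i$, $d^\dagger e_i^\dagger$, $c^\dagger d^\dagger$, $e_2^\dagger e_1$;
\item the Lorentz lowering operators $\rho=a_-^\dagger a_+$ and $\bar\rho=b_-^\dagger b_+$.
\end{itemize}
Interactions deform the supercharges and momenta, but not their Lorentz and $su(4)$ quantum numbers or their classical dimension. The anomalous dimension $\delta D$ commutes with all generators.

Let $j_3,\bar\jmath_3$ be the Lorentz weights and $J_1,J_2,J_3$ the $so(6)$ weights. Three additive charges organize the problem. On a single letter they are
\begin{equation}\label{charges}
\begin{aligned}
h&=\tfrac12(\Delta_0-2j_3-J_1-J_2-J_3)=n_{a_-}+n_c ,\\
\bar h&=\tfrac12(\Delta_0-2\bar\jmath_3-J_1-J_2+J_3)=n_{b_-}+n_d ,\\
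\tau&=\Delta_0-j_3-\bar\jmath_3=1+n_{a_-}+n_{b_-}.
\end{aligned}
\end{equation}
The $psu(1,1|2)$ sector, which we call simply the sector, consists of the operators with $h=\bar h=0$. Its letters are the derivatives $D^k$, with $D=a_+^\dagger b_+^\dagger$, of
\begin{equation}
Z^i=e_i^\dagger|0\rangle ,\qquad \chi=a_+^\dagger|0\rangle ,\qquad \bar\chi=b_+^\dagger e_1^\dagger e_2^\dagger|0\rangle .
\end{equation}
We write $Z=Z^1$ and $X=Z^2$. In the sector the length equals $\tau$, so it is conserved to all orders.

Let $Q_\alpha$ and $\bar Q_\da$ be the interacting supercharges that reduce to $a_\alpha^\dagger c$ and $b_\da^\dagger d$, and let $S^\alpha,\bar S^\da$ be their conjugates. We omit the index when it is $+$. These barred and unbarred charges anticommute with each other, and
\begin{equation}\label{alg}
\{Q,S\}=h+2j_3+\tfrac12\delta D ,\qquad \{Q_-,S^-\}=h+\tfrac12\delta D ,
\end{equation}
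with the same relations for the barred charges.

The highest weight state of a long multiplet with spins $(j,\bar\jmath)$ obeys the unitarity bounds $\Delta\ge 2+2j+J_1+J_2+J_3$ and $\Delta\ge2+2\bar\jmath+J_1+J_2-J_3$~\cite{DO}. Letting $g\to0$ gives $h,\bar h\ge1$. Among the generators listed above, only $Q$ lowers $h$ and only $\bar Q$ lowers $\bar h$. Each does so by one unit and can act only once. Hence an unprotected multiplet can meet the sector only if its highest weight state $\cO$ has
\begin{equation}\label{thr}
h=\bar h=1 .
\end{equation}

From now on $\cO$ is any superconformal highest weight state obeying \eqref{thr}. We call its anomalous dimension $\gamma$ and its twist $L=\tau$. The descendant $W=Q\bar Q\,\cO$ lies in the sector and has length $L$. Since $S\cO=\bar S\cO=0$, eq.~\eqref{alg} gives the exact relation
\begin{equation}\label{exact}
\bar S S\,W=\big(1+2j+\tfrac\gamma2\big)\big(1+2\bar\jmath+\tfrac\gamma2\big)\,\cO .
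\end{equation}
The prefactor is nonzero at $g=0$, and we absorb it in the normalization of $\cO$. Also $S^-W=\bar S^-W=0$, because $\{S^-,Q\}$ and $\{\bar S^-,\bar Q\}$ are Lorentz raising operators.

The charges \eqref{charges} restrict the form of $\cO$ at every order. By \eqref{thr}, a monomial in $\cO$ contains at most one $a_-^\dagger$ and at most one $b_-^\dagger$. Its length is $L-n_{a_-}-n_{b_-}$. Therefore
\begin{equation}\label{three}
\cO=\cO^{(L)}+\cO^{(L-1)}+\cO^{(L-2)} ,
\end{equation}
and no other length can appear.

\section{Operator mixing in field theory}\label{sec:ft}

We now evaluate the left side of \eqref{exact}. We work with polynomials in the colour components of the letters, so all trace relations at finite rank are included. The unit-normalized letters are orthonormal in the free theory, and $\dagger$ denotes the free adjoint. For a polynomial $P$, the operator $P^\dagger$ is obtained by reversing the order of the letters, conjugating the coefficients, and replacing each letter by the derivative with respect to it.

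We use the standard structure of perturbation theory for local operators~\cite{thesis,Beisert23}. The generators, the metric $G$ defined by two-point functions, and changes of scheme are built from connected vertices. These vertices are covariant under the Lorentz group, $su(4)$ and $\Delta_0$. A vertex that takes $m\geq1$ letters to $m'\geq1$ letters has order $g^{m+m'-2+2\ell}$, with $\ell\ge0$.

It follows that a term of order $g^k$ changes the length by one of $k,k-2,\dots,-k$. For a series $A$, let $A^\uparrow$ collect the terms of order $g^k$ that raise the length by exactly $k$, for all $k$. Let $A^\downarrow$ collect those that lower it by exactly $k$. Then $(AB)^\uparrow=A^\uparrow B^\uparrow$, and likewise for $\downarrow$. Only tree vertices with $m=1$ contribute to $A^\uparrow$. In particular $Q^\uparrow$ is the classical supersymmetry variation, with the equations of motion used to remove traces.

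For the metric these extreme terms are trivial. A letter belongs to a Lorentz representation with $\Delta_0-j-\bar\jmath=1$, whereas a product of $m'$ letters contains only representations with $\Delta_0-j-\bar\jmath\ge m'$. So no vertex $1\to m'$ with $m'\geq2$ commutes with both $\Delta_0$ and the Lorentz group. Hence $G^\uparrow=G^\downarrow=1$. Since $S=G^{-1}Q^\dagger G$, we obtain
\begin{equation}\label{adj}
(\bar SS)^\downarrow=(Q^\uparrow\bar Q^\uparrow)^\dagger .
\end{equation}
The same argument shows that a change of scheme has trivial extreme terms.

Within the sector $\delta D$ contains only even powers of $g$, and each highest weight condition has a definite parity in $g$. We may therefore choose the multiplets so that $W=W_0+O(g^2)$. Here $W_0$ is an eigenvector of the one-loop dilatation operator. It is proportional to the free variation $Q\bar Q$ of the naive primary. Eqs.~\eqref{exact} and \eqref{adj} now show that $\cO^{(L-k)}$ starts at order $g^k$. Its leading term is scheme independent and equals the corresponding term of $(Q^\uparrow\bar Q^\uparrow)^\dagger W_0$.

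It remains to compute the classical variation $Q\bar Q$ of an arbitrary polynomial with $h=\bar h=1$. We drop the arrows. The only nonlinear input is the action of $Q_-$ and $\bar Q_-$ on the sector. Introduce the orthonormal letters
\begin{equation}
Z^i_k=\frac{D^kZ^i}{k!},\qquad \chi_k=\frac{D^k\chi}{k!\sqrt{k+1}},\qquad \bar\chi_k=\frac{D^k\bar\chi}{k!\sqrt{k+1}} .
\end{equation}
Their occupation numbers $(n,\bar n)=(n_{a_+},n_{b_+})$ are $(k,k)$, $(k+1,k)$ and $(k,k+1)$. Define $w(s)=e^{sD}w$ for $w=Z^i,\chi,\bar\chi$, and
\begin{equation}
\Lambda(s)=\int_0^s\chi(s')\,ds' ,\qquad \bar\Lambda(s)=\int_0^s\bar\chi(s')\,ds' ,\qquad \kappa=\frac{g}{4\pi}.
\end{equation}
In Appendix~\ref{app:conv} we recall that $Q_-=-\kappa\,t$ and $\bar Q_-=-\kappa\,\bar t$ on the sector. Here $t$ and $\bar t$ are the odd derivations
\begin{equation}\label{t}
\begin{aligned}
tZ^i&=[\bar\Lambda,Z^i], & t\chi&=[\bar\Lambda,\chi]+[Z,X], & t\bar\chi&=[\bar\Lambda,\bar\chi],\\
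\bar tZ^i&=[\Lambda,Z^i], & \bar t\chi&=[\Lambda,\chi], & \bar t\bar\chi&=[\Lambda,\bar\chi]-[Z,X].
\end{aligned}
\end{equation}
All fields are evaluated at $s$, and the brackets are graded.

Let $w$ run over the orthonormal sector letters, colour included. Put $\sigma=c^\dagger a_+$ and $\bar\sigma=d^\dagger b_+$. By \eqref{charges}, orthogonal bases of the letters that we need are as follows, with vanishing entries omitted:
\begin{equation}\label{basis}
\begin{array}{c|c|c}
(h,\bar h)&\text{letters}&\text{squared norm}\\\hline
(1,0)&\sigma w,\ \rho w& n_w\\
(0,1)&\bar\sigma w,\ \bar\rho w& \bar n_w\\
(1,1)&\bar\sigma\sigma w,\ \bar\sigma\rho w,\ \sigma\bar\rho w,\ \rho\bar\rho w& n_w\bar n_w
\end{array}
\end{equation}
Three observations determine their variations.
\begin{enumerate}
\item Since $h\geq0$ and $Q$ lowers $h$, $Q$ annihilates every polynomial with $h=0$. The same holds for $\bar Q$ and $\bar h$.
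\item $Q$ and $\bar Q$ preserve $\tau$, and a polynomial with $\tau=1$ is linear in the letters. So on letters with $\tau=1$ they act as in the free theory.
\item Lorentz covariance gives $[\rho,Q]=Q_-$ and $[\bar\rho,Q]=0$. Hence $Q\rho P=\kappa\,tP$ for every sector polynomial $P$. Likewise $\bar Q\bar\rho P=\kappa\,\bar tP$.
\end{enumerate}
For the first two rows of \eqref{basis} we get
\begin{equation}\label{v1}
Q\,\sigma w=n_ww,\qquad Q\,\rho w=\kappa\,tw,\qquad \bar Q\,\bar\sigma w=\bar n_ww,\qquad \bar Q\,\bar\rho w=\kappa\,\bar tw .
\end{equation}
For the last row we also use $\{Q,\bar Q\}=0$, which holds on the letters:
\begin{equation}\label{v2}
\begin{aligned}
Q\bar Q\,\bar\sigma\sigma w&=\bar n_w\,Q\sigma w=n_w\bar n_w\,w ,\\
Q\bar Q\,\bar\sigma\rho w&=Q\rho\,\bar Q\bar\sigma w=\kappa\,\bar n_w\,tw ,\\
Q\bar Q\,\sigma\bar\rho w&=-\bar Q\bar\rho\,Q\sigma w=-\kappa\, n_w\,\bar tw ,\\
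Q\bar Q\,\rho\bar\rho w&=\kappa\,Q\rho\,\bar tw=\kappa^2\,t\bar tw .
\end{aligned}
\end{equation}

A monomial with $h=\bar h=1$ is a sector monomial multiplied either by one letter $z$ of type $(1,1)$, or by two letters $x$ and $y$ of types $(1,0)$ and $(0,1)$. By the first observation, on such monomials
\begin{equation}
Q\bar Q=\Big(\sum_x(Qx)\,\partial_x\Big)\Big(\sum_y(\bar Qy)\,\partial_y\Big)+\sum_z(Q\bar Qz)\,\partial_z ,
\end{equation}
where the sums run over orthonormal letters. We take the adjoint and insert \eqref{basis}--\eqref{v2}. This gives our main result,
\begin{equation}\label{main}
\boxed{\;\cO\simeq\big(\bar B\,B+C\big)\,W_0\;}
\end{equation}
where
\begin{equation}\label{BC}
\begin{aligned}
B&=\sum_w\Big[(\sigma w)\,w^\dagger+\frac{\kappa}{n_w}(\rho w)(tw)^\dagger\Big],\qquad
\bar B=\sum_w\Big[(\bar\sigma w)\,w^\dagger+\frac{\kappa}{\bar n_w}(\bar\rho w)(\bar tw)^\dagger\Big],\\
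C&=\sum_w\Big[(\bar\sigma\sigma w)\,w^\dagger+\frac{\kappa}{n_w}(\bar\sigma\rho w)(tw)^\dagger
-\frac{\kappa}{\bar n_w}(\sigma\bar\rho w)(\bar tw)^\dagger
+\frac{\kappa^2}{n_w\bar n_w}(\rho\bar\rho w)(t\bar tw)^\dagger\Big].
\end{aligned}
\end{equation}
The symbol $\simeq$ has a precise meaning. The term of order $\kappa^k$ on the right equals $\cO^{(L-k)}$ up to $O(g^{k+2})$, for $k=0,1,2$. By \eqref{three} there are no other components.

The operator in \eqref{main} is the same for all multiplets, and it involves the gauge group only through the Lie bracket. It contains no energy denominators, so it is not affected by degeneracies between multiplets. The derivation did not assume $\gamma\ne0$, and it also covers protected primaries obeying \eqref{thr}.

\section{The $su(2)$ and $sl(2)$ multiplets}\label{sec:ex}

One-loop eigenvectors are usually given in a sector of rank one. Here we express $\cO$ directly through them.

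\subsection{Any number of scalar impurities}

Let $V=V_0+O(g^2)$ be an eigenoperator built from $Z$ and $X$. Assume that it is an $su(2)$ highest weight state with nonzero one-loop anomalous dimension. The charge $\Delta_0-J_1-J_2=h+\bar h+j_3+\bar\jmath_3$ vanishes on $V$, and equals $2+j+\bar\jmath$ on the highest weight state $\cO$ of its multiplet. Among the generators that build the multiplet, only $Q_\pm$ and $\bar Q_\pm$ lower it, each by $\frac12$. Hence $j=\bar\jmath=0$ and $V\propto Q_-\bar Q_-W$. If $V$ has length $L+2$ and contains $M$ fields $X$, then $\cO$ has classical dimension $L$ and Dynkin labels $[M-2,\,L+2-2M,\,M-2]$.

By \eqref{alg}, $\bar S^-S^-V$ is a multiple of $W$ with norm $\frac\gamma2\|V\|$. Its order $g^2$ term is therefore nonzero, and we may take $W_0=(t\bar t)^\dagger V_0$. Then $\cO\simeq(t\bar tQ\bar Q)^\dagger V_0$.

Besides $Z^i$, the letters that occur are
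\begin{equation}
\begin{gathered}
\chi_\alpha=a_\alpha^\dagger|0\rangle,\qquad \bar\chi_\da=b_\da^\dagger e_1^\dagger e_2^\dagger|0\rangle,\qquad Y=\sigma\chi,\qquad \bar Y=\bar\sigma\bar\chi,\\
\psi^i_\alpha=a_\alpha^\dagger d^\dagger Z^i,\qquad \bar\psi^i_\da=b_\da^\dagger c^\dagger Z^i,\qquad D_{\alpha\da}Z^i=a_\alpha^\dagger b_\da^\dagger Z^i,\qquad \tilde Z^i=d^\dagger c^\dagger Z^i .
\end{gathered}
\end{equation}
In the usual notation $\tilde Z^1=\bar X$ and $\tilde Z^2=-\bar Z$. Let $\check Z_i=T^a\,\partial/\partial Z^{ia}$. The polynomials $\mu=[Z,X]$ and $\nu^i=[\mu,Z^i]$ have the adjoints
\begin{equation}
\check\mu=[\check X,\check Z],\qquad \check\nu_i=[\check Z_i,\check\mu].
\end{equation}
For $\phi=\chi_\alpha,\bar\chi_\da,Y,\bar Y$ we put $\hat\phi=\Tr(\phi\,\check\mu)$. We also define
\begin{equation}
\hat\psi_\alpha=\Tr(\psi^i_\alpha\check\nu_i),\quad \hat{\bar\psi}_\da=\Tr(\bar\psi^i_\da\check\nu_i),\quad
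\hat D_{\alpha\da}=\Tr(D_{\alpha\da}Z^i\,\check\nu_i),\quad \hat Z=\Tr(\tilde Z^i\check\nu_i).
\end{equation}
The derivatives act only on $V_0$. The variations listed in Appendix~\ref{app:var} give, with $\epsilon^{+-}=1$,
\begin{equation}\label{su2}
\begin{aligned}
\cO\simeq\Big[&\big(\hat Y-\kappa\,\hat\chi_+\hat\chi_-\big)\big(\hat{\bar Y}+\kappa\,\hat{\bar\chi}_+\hat{\bar\chi}_-\big)+\hat Z
+\kappa\,\epsilon^{\alpha\beta}\hat\chi_\alpha\hat\psi_\beta+\kappa\,\epsilon^{\da\db}\hat{\bar\chi}_\da\hat{\bar\psi}_\db\\
&+\kappa^2\epsilon^{\alpha\beta}\epsilon^{\da\db}\big(\hat\chi_\alpha\hat{\bar\chi}_\da+\tfrac12\hat D_{\alpha\da}\big)\hat D_{\beta\db}\Big]V_0 .
\end{aligned}
\end{equation}
Each hatted factor removes at least one $X$. The structures $\chi\chi\bar Y$, $\bar\chi\bar\chi Y$ and $\chi\bar\chi DZ$ therefore need $M\ge3$, and the four-fermion term needs $M\geq4$. None of them is visible with two impurities.

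As an example, take $V_0\propto\Tr\mu^3$ for $SU(N)$ with $N\geq3$. This is an eigenvector for every $N$~\cite{BKS}, and $\cO$ has $\Delta_0=4$ and labels $[1,0,1]$. Let $d(A,B,C)=A^aB^bC^c\Tr(\{T^a,T^b\}T^c)$. The adjoint is the only representation common to the symmetric and antisymmetric squares of the adjoint. So we can normalize $V_0$ by $\hat Y\hat{\bar Y}V_0=d(Y,\bar Y,\mu)$. The colour identities
\begin{equation}
\check\mu_a\,\mu^b=2N\delta_a^b ,\qquad \sum_e d\big(A,[B,T^e],[T^e,C]\big)=N\,d(A,B,C)
\end{equation}
then give
\begin{equation}\label{ex}
\begin{aligned}
\cO\simeq{}&\Tr\big[(\{Y,\bar Y\}+\{X,\bar X\}+\{Z,\bar Z\})[Z,X]\big]\\
&+\kappa N\epsilon^{\alpha\beta}\big[d(\chi_\alpha,\psi^1_\beta,X)-d(\chi_\alpha,\psi^2_\beta,Z)-d(\chi_\alpha,\chi_\beta,\bar Y)\big]\\
&+\kappa N\epsilon^{\da\db}\big[d(\bar\chi_\da,\bar\psi^1_\db,X)-d(\bar\chi_\da,\bar\psi^2_\db,Z)+d(\bar\chi_\da,\bar\chi_\db,Y)\big].
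\end{aligned}
\end{equation}
The first line is the $su(4)$ completion of $d(Y,\bar Y,\mu)$. At order $\kappa^2$, the $\hat D\hat D$ term would need an antisymmetric invariant tensor with two colour indices, and the other terms remove more than six letters. All of them vanish. Each of the last two lines of \eqref{ex} is an $su(4)$ highest weight state. We did not impose this, so it tests the relative coefficients and signs in \eqref{su2}.

\subsection{Any twist and spin}

Now let $V$ be an unprotected $sl(2)$ primary made of $L$ fields $Z$ and $s$ derivatives $D$. The charge $\Delta_0-J_1-j_3-\bar\jmath_3=h+\bar h+J_2$ vanishes on $V$ and equals $2+J_2$ on $\cO$. It is lowered only by $Q$, $\bar Q$, $Q'=a_+^\dagger e_2$ and $\bar Q'=b_+^\dagger e_1^\dagger$, each by $\frac12$. Hence $\cO$ has labels $[0,L-2,0]$ and $j=\bar\jmath=\frac s2-1$, and $V\propto Q'\bar Q'W$. In \eqref{main} we may take $W_0=(Q'\bar Q')^\dagger V_0$ with the free charges. This state has norm $s\|V_0\|$.

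The shortest component takes a compact form. It has $J_1$ equal to its length, so it contains only $Z$ and its derivatives. The primed charges annihilate $Z$ and act as
\begin{equation}
\begin{gathered}
Q'X=\chi,\qquad Q'\bar\Lambda=Z_0-Z,\qquad Q'\Lambda=0,\\
\bar Q'X=\bar\chi,\qquad \bar Q'\Lambda=Z-Z_0,\qquad \bar Q'\bar\Lambda=0 .
\end{gathered}
\end{equation}
Applied to \eqref{t}, they give
\begin{equation}
Q'tZ_k=-\bar Q'\bar tZ_k=[Z_0,Z_k],\qquad \bar Q'tZ_k=0,\qquad Q'\bar Q'\,t\bar tZ_k=[Z_0,[Z_0,Z_k]] .
\end{equation}
Therefore, with colour indices summed,
\begin{equation}\label{sl2}
\begin{aligned}
\cO^{(L-2)}\simeq\kappa^2\Big[&\sum_{k,l\ge1}\frac{(\rho Z_k)^a(\bar\rho Z_l)^b}{kl}\big([Z_0,Z_k]^a[Z_0,Z_l]^b\big)^\dagger\\
&+\sum_{k\ge1}\frac{(\rho\bar\rho Z_k)^a}{k^2}\big([Z_0,[Z_0,Z_k]]^a\big)^\dagger\Big]V_0 .
\end{aligned}
\end{equation}

\section{Comparison with earlier results and with string theory}\label{sec:comp}

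For $M=2$ the primary has labels $[0,J,0]$, with $J=L-2$. Let $K(Y,\bar Y)=\hat Y\hat{\bar Y}V_0$ be the part of the naive primary $\cO_0$ that contains $Y$. It is a symmetric bilinear form whose coefficients are polynomials in $Z$. Writing $\psi=\psi^1$ and $\bar\psi=\bar\psi^1$, eq.~\eqref{su2} becomes a substitution rule:
\begin{equation}\label{two}
\begin{aligned}
\cO\simeq\cO_0&+\kappa\,\epsilon^{\alpha\beta}K\big(\chi_\alpha,[\psi_\beta,\check Z]\big)+\kappa\,\epsilon^{\da\db}K\big(\bar\chi_\da,[\bar\psi_\db,\check Z]\big)\\
&+\tfrac12\kappa^2\epsilon^{\alpha\beta}\epsilon^{\da\db}K\big([D_{\alpha\da}Z,\check Z],[D_{\beta\db}Z,\check Z]\big).
\end{aligned}
\end{equation}
Here $\check Z$ acts on all the fields $Z$ in the coefficients of $K$. The rule holds for every $J$ and every rank. For $U(N)$, a term $\Tr(YZ^p\bar YZ^q)$ of $K$, with $p+q=J$, contributes to $K(\chi,[\psi,\check Z])$ the operator
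\begin{equation}\label{np}
\begin{aligned}
&\sum_{k=0}^{q-1}\Big[\Tr Z^k\,\Tr(\chi Z^p\psi Z^{q-1-k})-\Tr(\chi Z^{J-1-k})\Tr(\psi Z^k)\Big]\\
-&\sum_{k=0}^{p-1}\Big[\Tr Z^k\,\Tr(\chi Z^{p-1-k}\psi Z^{q})-\Tr(\chi Z^{J-1-k})\Tr(\psi Z^k)\Big].
\end{aligned}
\end{equation}

In the planar limit only the terms with $\Tr Z^0=N$ survive, and~\cite{BeisertBMN}
\begin{equation}
K=\sum_{p=0}^Jf(p)\Tr(YZ^p\bar YZ^{J-p}),\qquad f(p)=\cos\theta(2p+3),\qquad \theta=\frac{\pi n}{J+3}.
\end{equation}
By \eqref{np}, the substitution in the second argument replaces $f(p)$ by $N[f(p)-f(p+1)]$. The substitution in the first argument gives the same difference with the opposite sign. Thus
\begin{equation}\label{planar}
\begin{aligned}
\cO\simeq\cO_0&+2\kappa N\sin\theta\sum_{p=0}^{J-1}\sin\theta(2p+4)\,\Tr\big[\epsilon^{\alpha\beta}\chi_\alpha Z^p\psi_\beta Z^{J-1-p}+\epsilon^{\da\db}\bar\chi_\da Z^p\bar\psi_\db Z^{J-1-p}\big]\\
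&+2\kappa^2N^2\sin^2\theta\sum_{p=0}^{J-2}\cos\theta(2p+5)\,\epsilon^{\alpha\beta}\epsilon^{\da\db}\Tr\big[D_{\alpha\da}Z\,Z^pD_{\beta\db}Z\,Z^{J-2-p}\big].
\end{aligned}
\end{equation}
Our letters are $\sqrt{8\pi^2}$ times the fields of~\cite{GGR1}, with a further factor $1/\sqrt2$ for fermions, and $D_{\alpha\da}=\frac12\sigma^\mu_{\alpha\da}D_\mu$. The fermions $\chi,\psi,\bar\chi,\bar\psi$ are called $\psi^1,\psi^2,\bar\psi_4,\bar\psi_3$ there. In that normalization the fermion bilinears and the $D_\mu Z\,D^\mu Z$ term have the coefficients
\begin{equation}
\frac{gN}{8\sqrt2\,\pi^2}\sin\theta\qquad\text{and}\qquad\Big(\frac{gN}{8\sqrt2\,\pi^2}\Big)^2\sin^2\theta .
\end{equation}
Up to phase conventions for the fields, \eqref{planar} is the result of~\cite{GGR1} at order $g$ and that of~\cite{GGR2} for the derivative term; see eq.~(44) of~\cite{GGGP}.

The same multiplet provides a test of \eqref{sl2}. Its $sl(2)$ member is $\sum_pf(p)\Tr(Z_1Z^pZ_1Z^{J-p})$ plus a multiple of $\Tr(Z_2Z^{J+1})$~\cite{BeisertBMN}. Since $Q'\bar Q'Q\bar Q(Y^a\bar Y^b)=-Z_1^aZ_1^b$, the $Y\bar Y$ wave function is now $-2f(p)$. The first sum in \eqref{sl2} gives $\Tr(D_{-+}Z\,Z^pD_{+-}Z\,Z^{J-2-p})$ the coefficient $8\kappa^2N^2\sin^2\theta\cos\theta(2p+5)$. After division by $-2$ this agrees with \eqref{planar}, sign included.

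Finally, consider a dilute gas with any number of impurities at large $N$. The first term of $B$ turns $\chi$ into $Y$ with amplitude one. The second turns an impurity $X$ of momentum $P$ into $\chi_-$ and removes a neighbouring $Z$. Between normalized states its amplitude has modulus
\begin{equation}
\kappa\sqrt N\,|1-e^{iP}|\ \longrightarrow\ \tfrac12\,|n|\sqrt{\lambda'},\qquad P=\frac{2\pi n}{J},\quad \lambda'=\frac{g^2N}{J^2}.
\end{equation}
This is the small $\lambda'$ limit of $U_n$, the ratio of the same two terms in the PP-wave supercharge of~\cite{GGR1}. The leading mixing amplitude thus agrees with the string one for each scalar impurity.

\section{Conclusions}

We have determined the leading term of every length component of the superconformal primaries at the unitarity threshold. The result \eqref{main} needs only a one-loop eigenvector. It extends the planar two-impurity operators of~\cite{GGR1,GGR2} to any number of impurities, any twist and spin, and finite rank. It also exhibits structures that two impurities cannot produce, such as the four-fermion term in \eqref{su2}. These admixtures are among the inputs needed for one-loop three-point functions of such primaries beyond the planar limit.

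Two questions lie outside our result. We have not computed the corrections of relative order $g^2$ within each length. They depend on the scheme and involve the two-loop eigenvector, as in the self-mixing terms of~\cite{GGGP}. Nor do we treat multiplets above the threshold, such as the two singlets of length four studied there. Those multiplets never meet the $psu(1,1|2)$ sector, so there is no state $W$ from which our construction could start.

\appendix

\section{$\mathcal N=4$ SYM conventions}\label{app:conv}

The coupling $g$ is normalized as in~\cite{GGR1}. We expand letters as $w=w^aT^a$, with $\Tr(T^aT^b)=\delta^{ab}$ and unit-normalized $w^a$.

The transformations \eqref{t} are the leading $psu(1|1)^2$ supercharges of~\cite{Zwiebel05,BZ}. We rederive them to fix the constants. Restricted to the sector, the classical supersymmetry variations have the form
\begin{equation}
\begin{aligned}
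Q_-Z^i&=Q_-\bar\chi=0, & Q_-\chi&=x\,[Z,X], & [Q_-,D]&=x'\operatorname{ad}\bar\chi ,\\
\bar Q_-Z^i&=\bar Q_-\chi=0, & \bar Q_-\bar\chi&=-y\,[Z,X], & [\bar Q_-,D]&=y'\operatorname{ad}\chi .
\end{aligned}
\end{equation}
The charges $Q'$ and $\bar Q'$ preserve $\tau$, so they act linearly on the sector. They commute with $D$, and their nonzero variations are
\begin{equation}
Q'X=\chi,\qquad Q'\bar\chi=-DZ,\qquad \bar Q'X=\bar\chi,\qquad \bar Q'\chi=DZ .
\end{equation}
The anticommutator $\{Q',Q_-\}$ is a gauge transformation with parameter proportional to $Z$. On $X$ it gives $x[Z,X]$, and on $DZ$ it gives $x'[Z,DZ]$. Hence $x'=x$. In the same way $\{\bar Q',\bar Q_-\}$ gives $y'=y$.

On the $su(2)$ sector, \eqref{alg} reads $\delta D=2Q_-S^-=2\bar Q_-\bar S^-$. At leading order these are $2|x|^2\mu^a\check\mu_a$ and $2|y|^2\mu^a\check\mu_a$. The one-loop dilatation operator is $\frac{g^2}{8\pi^2}\mu^a\check\mu_a$~\cite{BKS}, so $|x|=|y|=g/4\pi$. A common phase of all letters rotates $x$ and $y$ together, and a common phase of the oscillators $e_i$ rotates $x$ alone. We use this freedom to set $x=y=-\kappa$.

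Finally, $D$ is a derivation of the bracket. Therefore
\begin{equation}
t\,e^{sD}w=e^{sD}tw+\int_0^sds'\,e^{s'D}\big[\bar\chi,e^{(s-s')D}w\big]=(tw)(s)+[\bar\Lambda(s),w(s)] .
\end{equation}
Together with the same identity for $\bar t$, this is \eqref{t}.

\section{Some useful variations}\label{app:var}

For $j=\bar\jmath=0$, condition \eqref{thr} says that a monomial of $\cO$ contains either one $c^\dagger$ or two $a^\dagger$, and either one $d^\dagger$ or two $b^\dagger$. Two $a^\dagger$ must form a Lorentz singlet, so they lie in different letters. The same holds for two $b^\dagger$. This leaves nine structures, each multiplied by a polynomial in $Z$ and $X$. Each has a unique Lorentz contraction, so one component $m$ determines it. The four supercharges annihilate $Z$ and $X$. The coefficient of $m$ in $\cO$ is therefore $(t\bar tQ\bar Q\,m)^\dagger V_0$.

The middle column below follows from \eqref{v1} and \eqref{v2}. The last follows from $t\bar t(\chi^a\bar\chi^b)=\mu^a\mu^b$ and $t\bar t\,DZ^i=\nu^i$.
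\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
m&Q\bar Q\,m&t\bar tQ\bar Q\,m\\\hline
Y^a\bar Y^b&\chi^a\bar\chi^b&\mu^a\mu^b\\
\tilde Z^{ia}&DZ^{ia}&\nu^{ia}\\
\chi_+^a\chi_-^b\bar Y^c&-\kappa\,\chi^a\mu^b\bar\chi^c&-\kappa\,\mu^a\mu^b\mu^c\\
\bar\chi_+^a\bar\chi_-^bY^c&\kappa\,\chi^c\bar\chi^a\mu^b&\kappa\,\mu^a\mu^b\mu^c\\
\chi_-^a\psi_+^{ib}&-\kappa\,\mu^aDZ^{ib}&-\kappa\,\mu^a\nu^{ib}\\
\bar\chi_-^a\bar\psi_+^{ib}&-\kappa\,\mu^aDZ^{ib}&-\kappa\,\mu^a\nu^{ib}\\
\chi_+^a\chi_-^b\bar\chi_+^c\bar\chi_-^d&-\kappa^2\chi^a\mu^b\bar\chi^c\mu^d&-\kappa^2\mu^a\mu^b\mu^c\mu^d\\
\chi_-^a\bar\chi_-^bD_{++}Z^{ic}&\kappa^2\mu^a\mu^bDZ^{ic}&\kappa^2\mu^a\mu^b\nu^{ic}\\
D_{++}Z^{ia}D_{--}Z^{jb}&\kappa^2DZ^{ia}\nu^{jb}&\kappa^2\nu^{ia}\nu^{jb}
\end{array}
\end{equation}
Taking adjoints and completing each row to a Lorentz scalar gives \eqref{su2}.

\end{document}
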